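\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\F}{\mathbb F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\widehat H}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\title[Which instances of the Hook Content Formula lift]{Which instances of the Hook Content Formula lift to modular isomorphisms of $\SL_2(\F)$-plethysms}
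\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be the natural representation of $\SL_2(\F)$ and let $\Delta^\lambda$ be a Weyl functor. Stanley's Hook Content Formula says that $\Delta^\lambda\Sym^dE\otimes\bigotimes_u\Sym^{h(u)-1}E$ and $\bigotimes_u\Sym^{d+c(u)}E$ have the same character. By a theorem of Guti\'errez, Mart\'inez, Szwej and Wildon they are isomorphic over every field when $\lambda$ is a hook. We give a necessary and sufficient condition for them to be isomorphic, for every partition, every $d$ and every characteristic. The condition is eventually periodic in $d$. For almost all partitions, including all those of squarefree size, it holds over every field for a full arithmetic progression of $d$. We also determine, in closed form, the rectangles for which it holds for infinitely many $d$ and the two-row partitions for which it holds for all $d$.
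\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be the natural representation of $\SL_2(\F)$, where $\F$ is a field. We index symmetric powers by their dimension, writing $V_n=\Sym^{n-1}E$ and $V_0=0$. The character of $V_n$ is $[n]=(q^n-q^{-n})/(q-q^{-1})$. If $\Delta^\lambda$ is the Weyl functor of a partition $\lambda$, then Stanley's Hook Content Formula \cite[Theorem 7.21.2]{Sta} reads
\begin{equation}\label{eq:HCF}
\ch\Delta^\lambda V_n=\prod_{u\in[\lambda]}\frac{[n+c(u)]}{[h(u)]},
\end{equation}
where $c(u)$ and $h(u)$ are the content and the hook length of the box $u$.

In prime characteristic an equality of characters need not come from an isomorphism, and McDowell and Wildon \cite{McW} found plethystic identities that do not. Identities that do include Hermite reciprocity, the Wronskian isomorphism $\Sym_jV_n\cong\Wedge^jV_{n+j-1}$ \cite{AFPRW,McW} and the isomorphism of Mart\'inez and Wildon \cite{MW}. Generalising the last of these, Guti\'errez, Mart\'inez, Szwej and Wildon \cite[Theorem 1.1]{GMSW} proved that
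\begin{equation}\label{eq:hook}
\Delta^{(a+1,1^b)}V_n\cong\Sym_aV_{b+1}\otimes\Sym_{a+b+1}V_{n-b}
\end{equation}
over every field, and asked which other instances of \eqref{eq:HCF} have characteristic-free lifts. In \cite{GMSW2} they construct a field-independent filtration of $\Delta^\lambda V_n$ when $\lambda$ has two rows.

We answer their question for the formula as it stands, with its denominator cleared. Throughout, $\lambda$ is a partition of $m\ge1$ with conjugate $\lambda'$. For $n\ge\lambda'_1$ we say that $(\lambda,n)$ \emph{lifts in characteristic $p$} if
\begin{equation}\label{eq:lift}
\Delta^\lambda V_n\otimes\bigotimes_{u\in[\lambda]}V_{h(u)}\;\cong\;\bigotimes_{u\in[\lambda]}V_{n+c(u)}
\end{equation}
as $\SL_2(\F)$-representations for every field $\F$ of characteristic $p$. In characteristic zero this always holds. For hooks it follows from \eqref{eq:hook} and \eqref{eq:factorial} below.

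The criterion uses the operators $\partial_j$ defined on any rational representation by $\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)v=\sum_jt^j\partial_jv$. In the polynomial model of \cite{GMSW} they are the Taylor coefficients of $f(x_1+t,\dots,x_m+t)$. The operator $\partial_j$ lowers weights by $2j$, and in characteristic $p$ we have $\partial_j^p=0$ for $j>0$. So there is a basis of weight vectors made of Jordan chains for $\partial_j$, each of length at most $p$. We call a chain \emph{short} if its length is less than $p$. We call $\ell=p^r$ \emph{critical} for $\lambda$ if
\[
r\ge2,\qquad \ell\le m,\qquad\text{and no hook length of $\lambda$ is divisible by $\ell$.}
\]

\begin{Theorem}[Lifting criterion]\label{thm:main}
Let $p$ be a prime and let $n\ge\lambda'_1$. The following are equivalent.
\begin{enumerate}
\item[(i)] The pair $(\lambda,n)$ lifts in characteristic $p$.
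\item[(ii)] For every critical $\ell$, each short chain of $\partial_{\ell/p}$ on $\Delta^\lambda V_n$ contains a vector whose weight differs from $m\ell\lfloor n/\ell\rfloor$ by at most $\ell/p$.
\end{enumerate}
If $n\ge m$ then they are also equivalent to the following.
\begin{enumerate}
\item[(iii)] For every critical $\ell$, the operator $\partial_{\ell/p}$ has equally many short chains on $\Delta^\lambda V_n$ and on $\Delta^\lambda V_i$, where $i$ is the remainder of $n$ modulo $\ell$.
\end{enumerate}
\end{Theorem}

In particular only primes $p\le\sqrt m$ can obstruct a lift. The proof also shows that for each $\lambda$ a finite computation settles all $n$ and all $p$.

\begin{Corollary}\label{cor:period}
Let $p^R$ be the largest power of $p$ not exceeding $m$. Suppose that $(\lambda,n)$ lifts in characteristic $p$, where $n\ge m$. Then so does $(\lambda,n')$ for every $n'\ge\lambda_1'$ with $n'\equiv n\pmod{p^R}$, and so does $(\lambda',n')$ for every $n'\ge\lambda_1$ with $n'\equiv-n\pmod{p^R}$.
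\end{Corollary}

The remaining results evaluate the criterion. The first is in terms of the $p$-core.

\begin{Theorem}[Cores]\label{thm:core}
Let $\lambda$ have $p$-core $\kappa$ and $p$-weight $w$. Consider the condition
\begin{equation}\label{eq:box}
\text{$\ell$ divides $n+c(u)$ for some box $u$ of $\kappa$.}
\end{equation}
\begin{enumerate}
\item[(i)] If \eqref{eq:box} holds for every critical $\ell\le pw$, then $(\lambda,n)$ lifts in characteristic $p$.
\item[(ii)] Suppose that $w>0$ and that the numbers $\lambda_j-j$ for $1\le j\le\lambda_1'$ are distinct modulo~$p$. If $n\ge m$ and $(\lambda,n)$ lifts in characteristic $p$, then \eqref{eq:box} holds for every critical $\ell$ dividing $pw$.
\end{enumerate}
\end{Theorem}

For example, the only critical prime power for $(7,3)$ is $9$, and this partition has $3$-core $(1)$ and $3$-weight $3$. So for $n\ge10$ it lifts over every field if and only if $9$ divides $n$.

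The next theorem identifies the partitions that lift infinitely often. We write $L^\mu$ for the simple polynomial functor of highest weight $\mu$.

\begin{Theorem}[Infinitely many lifts]\label{thm:inf}
Let $\ell$ be the least power of $p$ dividing no hook length of $\lambda$, and let $p^R$ be as above. In characteristic $p$ the following are equivalent:
\begin{enumerate}
\item[(i)] $(\lambda,n)$ lifts for some $n\ge m$;
\item[(ii)] $(\lambda,n)$ lifts for every $n\ge\lambda_1'$ divisible by $p^R$;
\item[(iii)] $\Ext^*(\Delta^\lambda,L^{\ell\nu})=0$ for every partition $\nu$ with $\ell|\nu|=m$.
\end{enumerate}
These conditions hold if $\ell$ does not divide $m$ or the $p$-core of $\lambda$ is non-empty. If $\lambda$ is a rectangle, or has at most $p$ rows or at most $p$ columns, then they hold in no other case.
\end{Theorem}

\begin{Corollary}[Characteristic-free lifts]\label{cor:free}
Let $n>0$ be divisible by $1,2,\dots,m$.
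\begin{enumerate}
\item[(i)] If $m$ is squarefree then $(\lambda,n)$ lifts over every field.
\item[(ii)] Let $\lambda=(a^b)$. If every prime power dividing $ab$ is less than $a+b$, then $(\lambda,n)$ lifts over every field. Otherwise no pair $(\lambda,n')$ with $n'\ge m$ does.
\item[(iii)] Suppose that $\lambda$ has a non-empty $p$-core for every prime $p$. Then $(\lambda,n)$ lifts over every field. Moreover, if $\lambda$ has Frobenius coordinates $(a_1,\dots,a_s\,|\,b_1,\dots,b_s)$, then over every field
\begin{multline}\label{eq:frob}
\Delta^\lambda V_n\otimes\bigotimes_{j\ne j'}V_{a_j+b_{j'}+1}\\
\cong\bigotimes_j\bigl(\Sym_{a_j}V_{b_j+1}\otimes\Sym_{a_j+b_j+1}V_{n-b_j}\bigr)\otimes\bigotimes_{j<j'}\bigl(V_{a_j-a_{j'}}\otimes V_{b_j-b_{j'}}\bigr).
\end{multline}
\item[(iv)] The hypothesis of \emph{(iii)} holds for all but a proportion $O(m^{-1/4}\log m)$ of the partitions of $m$.
\end{enumerate}
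\end{Corollary}

When $s=1$, the isomorphism \eqref{eq:frob} is \eqref{eq:hook}. So for these $n$ the factorization of \cite{GMSW} extends to almost all partitions. Our last theorem concerns lifts for all $n$.

\begin{Theorem}[Two rows]\label{thm:two}
Let $a\ge b\ge1$, let $f$ be the least power of $p$ not dividing $a-b+1$, and set $W=f\lfloor(a+1)/f\rfloor+f\lfloor b/f\rfloor$. Then $((a,b),n)$ lifts in characteristic $p$ for every $n\ge2$ if and only if no power $\ell$ of $p$ satisfies $a+1<\ell\le W$.
\end{Theorem}

For instance, $(a,2)$ lifts over every field for every $n$ if and only if $a+2$ is not a power of~$2$.

We work one power of $p$ at a time, in the stable category of a Frobenius kernel, and show that a certain class of modules is determined by characters. Several ingredients have precedents. The quotients of the category of tilting modules that underlie \S\ref{sec:centred} are those of Benson, Etingof and Ostrik \cite{BEO}. Tensoring with a Steinberg module to control exterior powers appears in Coulembier's \cite[\S2.2]{Cou26}. The tilting modules of the form $V_a\otimes V_b^*$ were classified by Martin \cite{Mar}. Splitting off free summands to obtain periodicity goes back to Almkvist and Fossum \cite{AF}.

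Unlike \eqref{eq:hook}, our isomorphisms are not given by explicit formulae. Also, outside the cases above, the criterion remains a computation of ranks. We do not know a closed combinatorial rule that covers every triple $(\lambda,n,p)$.

\section{Preliminaries}

\subsection{Conventions}
Let $k$ be the algebraic closure of $\F_p$. Let $G=\SL_2(k)$, and let $B$ be its lower triangular subgroup. Modules are rational and finite-dimensional. Both sides of \eqref{eq:lift} and \eqref{eq:frob} are defined over $\F_p$. So, by the Noether--Deuring theorem, they are isomorphic for every field of characteristic $p$ if and only if they are isomorphic as $G$-modules.

We identify $V_n$ with the polynomials in $x$ of degree less than $n$, so that $x^j$ has weight $2j-n+1$ and $\partial_tx^j=\binom jtx^{j-t}$. We write $X\mid Y$ if $X$ is isomorphic to a direct summand of $Y$, and $X\sh z$ for $X$ with $z$ added to all its weights. The $r$th Frobenius twist of $X$ is $X^{(r)}$.

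A \emph{level} is a power $\ell=p^r$ with $r\ge1$. Whenever a level is given we set
\[
e=\ell/p,\qquad \xi=\exp(\pi\sqrt{-1}/\ell),\qquad i=n-\ell\lfloor n/\ell\rfloor .
\]
At $q=\xi$ the character $[j]$ is positive for $0<j<\ell$. For $j\neq0$ it vanishes there exactly when $\ell$ divides $j$, and the zero is simple. The number of hook lengths of a partition that are divisible by $\ell$ is its $\ell$-weight \cite[\S2.7]{JK}. The partition is an $\ell$-core when there are none.

\subsection{Tilting modules}
Let $L(j)$ and $T(j)$ be the simple and the indecomposable tilting $G$-modules of highest weight $j$. The letters $T,T',\dots$ always denote tilting modules. For (T1)--(T3) see \cite[II.4, II.5, II.E]{Jan} and \cite{Gru}. For (T4) see \cite{Cou18} or \cite[\S3]{BEO}.
\begin{enumerate}
\item[(T1)] Tilting modules are self-dual, are determined by their characters, are closed under tensor products and summands, and have no higher cohomology. The module $T(j)$ is filtered by modules $V_h$ with $h\le j+1$. Each $V_h$ has a finite left resolution by tilting modules.
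\item[(T2)] Every $G$-module is isomorphic in the derived category to a bounded complex of tilting modules that is \emph{minimal}: no component of a differential between indecomposable summands is an isomorphism.
\item[(T3)] If all weights of $X$ are at least $-h$, then $V_h\otimes X$ has a good filtration, by Kempf's vanishing theorem. Hence $V_h\otimes V_{h-1}^*$ is tilting. Since $V_\ell=T(\ell-1)$ is self-dual, $V_\ell\otimes X$ is tilting for all large levels $\ell$.
\item[(T4)] For $\ell=1,p,p^2,\dots$ let $\T_\ell$ consist of the direct sums of modules $T(j)$ with $j\ge\ell-1$. These are precisely the non-zero classes of tilting modules closed under sums, summands and tensoring with tilting modules.
\end{enumerate}
By (T4), $\T_\ell$ consists of the summands of the modules $V_\ell\otimes T$. With (T1) this gives, at each level,
\begin{equation}\label{eq:ideal}
T\notin\T_\ell\iff(\ch T)(\xi)\ne0\iff V_e\mid T\otimes T'\text{ for some }T'.
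\end{equation}
We often use that $X\mid X\otimes X^*\otimes X$ for every $X$. In particular $V_e\mid V_e^{\otimes3}$.

\subsection{Polynomial functors}
A \emph{functor} is a homogeneous strict polynomial functor over $k$, or equivalently a module for a Schur algebra. The following facts are in \cite{Don,FS,Gre}.
\begin{enumerate}
\item[(F1)] In each degree the global dimension is finite. The projective functors are the summands of sums of the $\Sym_\alpha=\bigotimes_j\Sym_{\alpha_j}$, and $\Hom(\Sym_\alpha,F)$ is the $\alpha$-weight space of $F$. Dually, the $\Sym^\alpha$ give the injective functors.
\item[(F2)] The \emph{tilting functors} are the summands of sums of the $\Wedge^\alpha=\bigotimes_j\Wedge^{\alpha_j}$. Each $\Delta^\lambda$ has a finite right resolution by tilting functors.
\item[(F3)] Partitions in the same block have the same $p$-core. For a $p$-core $\kappa$, the functor $\Delta^\kappa=L^\kappa$ is projective, injective and tilting.
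\item[(F4)] Call $\mu$ \emph{$\ell$-restricted} if $\mu_j-\mu_{j+1}<\ell$ for all $j$. Then $L^{\mu+\ell\nu}\cong L^\mu\otimes(L^\nu)^{(r)}$. If $\mu$ is $p$-restricted then $(1,\dots,1)$ is a weight of $L^\mu$.
\item[(F5)] If $N\ge\lambda_1'$ then $\Ext^*(\Delta^\lambda,F)\cong\Ext^*_{\GL_N}(\Delta^\lambda k^N,F(k^N))$. Its Euler characteristic is the coefficient of $s_\lambda$ in the character of $F$. For $F=L^\mu$ it is zero unless $\mu$ dominates $\lambda$.
\item[(F6)] $\Ext^*(F,F_1\otimes F_2)$ is the $\Ext$ group from the bifunctor $F(X\oplus Z)$ to the bifunctor $F_1(X)\otimes F_2(Z)$.
\end{enumerate}
We write $F(X\oplus Z)_t$ for the summand of $F(X\oplus Z)$ of degree $t$ in $Z$.

We also need the dual of the Schur complex of Akin, Buchsbaum and Weyman \cite[\S V.1]{ABW}. There are bifunctors $K^j(P,Q)$ of bidegree $(m-j,j)$, with $K^m(P,Q)=(\Delta^{\lambda'}(Q^*))^*$, such that every surjection $\phi\colon P\to Q$ gives a natural exact sequence
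\begin{equation}\label{eq:schur}
0\to\Delta^\lambda(\ker\phi)\to K^0(P,Q)\to\dots\to K^m(P,Q)\to0 .
\end{equation}

\subsection{Two results on extensions}
The obstructions in \S\ref{sec:twists} and \S\ref{sec:two} use the following facts about $\GL_N$ and $\SL_N$.
\begin{enumerate}
\item[(E1)] If $\mu$ and $\nu$ are dominant weights in the interiors of alcoves, and $\mu\uparrow\nu$ in the strong linkage order, then $\Ext^j(\Delta(\mu),L(\nu))\ne0$, where $j$ is the difference of the lengths of the two alcoves (Ryom-Hansen \cite{RH}).
\item[(E2)] The Frobenius twist is injective on $\Ext$ groups \cite[II.10]{Jan}.
\end{enumerate}

\subsection{Small modules}
Let $\Pi_j=V_1\otimes\dots\otimes V_j$. By \cite[Corollary 1.3(i)]{GMSW} we have $V_{j+1}\otimes\Sym_{j+1}V_h\cong V_{h+j}\otimes\Sym_jV_h$. Induction and the Wronskian isomorphism then give
\begin{equation}\label{eq:factorial}
\Pi_j\otimes\Wedge^jV_{h+j-1}\cong\Pi_j\otimes\Sym_jV_h\cong V_h\otimes V_{h+1}\otimes\dots\otimes V_{h+j-1}.
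\end{equation}
Fix a level, and call a $G$-module $X$ \emph{small} if $V_e\otimes X$ is tilting.

\begin{Lemma}\label{lem:small}
Small modules are closed under sums, summands, duals and tensor products. If $X$ is a direct sum of modules $V_h$ with $h\le\ell$, and $F$ is a tilting functor, then $F(X)$ is small.
\end{Lemma}

\begin{proof}
For tensor products use $V_e\otimes X\otimes X'\mid V_e\otimes(V_e\otimes X)\otimes(V_e\otimes X')$. The other closure properties are clear. Note also that if $T\notin\T_\ell$ and $T\otimes X$ is small, then $X$ is small, by \eqref{eq:ideal} applied to $V_e\otimes T$.

If $\Pi_{j-2}$ and $\Pi_{j-1}$ are tilting, then $\Pi_j\cong V_j\otimes\Pi_{j-1}^*\cong V_j\otimes V_{j-1}^*\otimes\Pi_{j-2}$ is tilting by (T3). So all $\Pi_j$ are tilting, and $\Pi_j\notin\T_\ell$ for $j<\ell$. As $\Pi_{h-1}\otimes V_h=\Pi_h$, the module $V_h$ is small for $h\le\ell$. By \eqref{eq:factorial}, so is $\Wedge^jV_h$ for $j<\ell$. For $j\ge\ell$ this exterior power is trivial or zero. Finally $\Wedge^\alpha X$ is a sum of tensor products of such exterior powers.
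\end{proof}

\section{Centred modules and their basic properties}\label{sec:centred}

\subsection{The stable category at a level}
Fix a level $\ell$. The operators $\partial_j$ with $j<\ell$ span a graded Hopf algebra
\[
A=k[\partial_1,\partial_p,\dots,\partial_e]/(\partial_1^p,\partial_p^p,\dots,\partial_e^p).
\]
All $A$-modules are graded by weight, and all maps preserve weights. Thus $A$-modules are the representations of a subgroup scheme of $B$, and functors may be applied to them. The algebra $A$ is local and self-injective. We write $\simeq$, $\sHom$ and $[1]$ for isomorphism, morphisms and the shift in its stable category, and set $\HH^j(X)=\sHom(k,X[j])$.

The module $V_\ell$ is free on $x^{\ell-1}$. So modules in $\T_\ell$ are free, and free modules have characters divisible by $[\ell]$. Multiplication by $x^\ell$ commutes with $A$. Hence
\begin{equation}\label{eq:split}
V_n\cong V_i\sh{n-i}\oplus P,\qquad\text{$P$ free of rank $\lfloor n/\ell\rfloor$},
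\end{equation}
where $P$ is spanned by the $x^j$ with $j<n-i$. The coefficient of $x^{\ell-1}$ in a product defines a perfect invariant pairing on $V_\ell$. Under it, the annihilator of the polynomials of degree less than $i$ consists of those of degree less than $\ell-i$. So for $0\le i<\ell$ there is an exact sequence
\begin{equation}\label{eq:omega}
0\to V_i\to V_\ell\sh{\ell-i}\to V_{\ell-i}^*\sh\ell\to0 .
\end{equation}

\begin{Lemma}\label{lem:tate}\leavevmode
\begin{enumerate}
\item[(i)] We have $\HH^j(T)=0$ for $j\ne0$, and $T^G\to\HH^0(T)$ is surjective.
\item[(ii)] For $j\le\ell-2$ the $A$-module $T(j)$ is indecomposable and not free.
\item[(iii)] If $X$ is a $G$-module and $\mu\ge0$, then $\HH^*(X\otimes V_{\mu+1})\cong\HH^*(X\sh\mu)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $N$ be a $B$-module whose weights have absolute value less than $\ell$. We claim that $\HH^j(N)=H^j(B,N)$ for all integers $j$. The cohomology of $N$ over $B$ and over $A$ is computed by the weight zero parts of the Hochschild complexes $N\otimes k[t]^{\otimes\bullet}$ and $N\otimes(k[t]/t^\ell)^{\otimes\bullet}$, where $t$ has weight $2$. These parts coincide, which proves the claim for $j>0$. The terms of a minimal free resolution of $N$ are generated in weights less than $\ell$, so their socles have negative weights. They therefore receive no non-zero map from $k$, and the claim follows for $j\le0$.

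For (i) we may assume that $T$ is indecomposable and not in $\T_\ell$. The claim then gives $\HH^*(T)=H^*(B,T)=H^*(G,T)$. It also gives $\HH^*(T\sh{-1})=H^*(B,T\sh{-1})=0$, because the line bundle of degree $-1$ on $G/B$ has no cohomology. By (T2), $\HH^*(X\sh{-1})=0$ for every $G$-module $X$. Now (iii) follows from the exact sequence $0\to V_\mu\sh{-1}\to V_{\mu+1}\to k\sh\mu\to0$.

In (ii), the operators $\partial_t$ with $t\ge\ell$ vanish on $T(j)$. Its $A$-endomorphisms are therefore $B$-endomorphisms, and so $G$-endomorphisms, and these form a local ring. It is not free by~\eqref{eq:ideal}.
\end{proof}

\subsection{Centred and negligible modules}

\begin{Definition}
An $A$-module $X$ is \emph{centred at $z$} if $V_e\otimes X\simeq T\sh z$ for some tilting module $T$. It is \emph{negligible} if $V_e\otimes X$ is free.
\end{Definition}

A negligible module is centred at every $z$. Negligible modules are closed under summands and under tensoring with any module. If all terms but one of a finite exact sequence are negligible, then so is the remaining term. By \eqref{eq:split} and Lemma~\ref{lem:small}, $V_n$ is centred at $n-i$.

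\begin{Lemma}\label{lem:centred}
Let $X$ be centred at $z$.
\begin{enumerate}
\item[(i)] Each summand of $X$ is centred at $z$, and $X^*$ is centred at $-z$.
\item[(ii)] The module $X$ is negligible if and only if $(\ch X)(\xi)=0$.
\item[(iii)] If $Y$ is centred at $z'$ then $X\otimes Y$ is centred at $z+z'$. If $X$ is not negligible then the converse holds.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $V_e\otimes X\simeq T\sh z$. By Lemma~\ref{lem:tate}(ii) and the Krull--Schmidt theorem, a stable summand of a tilting module is stably isomorphic to a tilting module. This gives (i), and (ii) follows from \eqref{eq:ideal}. The first part of (iii) follows from $V_e\mid V_e^{\otimes3}$. If $X$ is not negligible then $V_e\mid T\otimes T'$ for some $T'$. So $V_e\otimes Y\sh z$ is a stable summand of $T'\otimes V_e\otimes X\otimes Y$, which gives the converse.
\end{proof}

Call $X$ \emph{acyclic} if $\HH^j(T\otimes V_e\otimes X)=0$ for all $T$ and all $j>0$. By Lemma~\ref{lem:tate}(i), any module with a finite left resolution by small modules is acyclic.

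\begin{Lemma}\label{lem:complex}
Let $X$ be a $G$-module and let $C^\bullet$ be a minimal tilting complex for $V_e\otimes X$. The following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is centred at $0$;
\item[(ii)] $X$ and $X^*$ are acyclic;
\item[(iii)] $C^j\in\T_\ell$ for all $j\ne0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If (iii) holds then $V_e\otimes X\simeq C^0$, which is (i). By Lemma~\ref{lem:tate}(i), (i) implies (ii).

The same lemma shows that $\HH^*(T^*\otimes V_e\otimes X)$ is the cohomology of the complex $\sHom(T,C^\bullet)$, and that each of these stable maps comes from a $G$-map. Assume (ii), and suppose that $j>0$ is maximal with $C^j\notin\T_\ell$. Let $T\notin\T_\ell$ be an indecomposable summand of $C^j$. Its inclusion is a cocycle, because $C^{j+1}$ is free, and so it is a coboundary. Thus the identity of $T$ is stably equal to a composite of $G$-maps $T\to C^{j-1}\to C^j\to T$. By minimality this composite is nilpotent. Hence $T$ is free, a contradiction. For negative $j$ apply the same argument to $X^*$.
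\end{proof}

\subsection{Jordan chains}
From now on, chains are those of $\partial_e$, and $k[\partial_e]$ is the subalgebra of $A$ generated by $\partial_e$.

\begin{Proposition}\label{prop:chains}\leavevmode
\begin{enumerate}
\item[(i)] An $A$-module is negligible if and only if it has no short chain.
\item[(ii)] Let $z\ge0$ be a multiple of $\ell$. A $G$-module is centred at $z$ if and only if each of its short chains contains a vector with weight in $[z-e,z+e]$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The self-dual module $V_e$ is induced from the $k[\partial_e]$-module $k\sh{e-1}$. So
\begin{equation}\label{eq:shapiro}
\HH^j(V_e\otimes X\sh\mu)\cong\sHom_{k[\partial_e]}\bigl(k\sh{e-1-\mu},X[j]\bigr).
\end{equation}
The dimension of the right-hand side is the number of short chains of $X[j]$ with lowest weight $e-1-\mu$. An $A$-module that receives no non-zero stable map from any simple module is free. Taking $j=0$ and varying $\mu$ proves (i).

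For (ii), note that $V_{z+1}\simeq k\sh z$. Replacing the module $X$ by $X\otimes V_{z+1}^*$, we may assume that $z=0$. By (T1) and Lemma~\ref{lem:tate}(iii), $X$ is acyclic if and only if \eqref{eq:shapiro} vanishes for all $j>0$ and $\mu\ge0$. The shift $[1]$ turns a short chain with highest weight $\beta$ into one with lowest weight $\beta+2e$, and each further shift raises the lowest weight. So $X$ is acyclic if and only if each short chain has highest weight at least $-e$. Dually, $X^*$ is acyclic if and only if each short chain of $X$ has lowest weight at most $e$. Consecutive weights in a chain differ by $2e$, so the two conditions together say that each short chain meets $[-e,e]$. Now apply Lemma~\ref{lem:complex}.
\end{proof}

\subsection{Combining the levels}

\begin{Lemma}\label{lem:detect}
A $G$-module $X$ that is centred at $0$ at every level is tilting.
\end{Lemma}

\begin{proof}
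By (T3) and downward induction it suffices to show that if $V_\ell\otimes X$ is tilting then so is $Y=V_e\otimes X$. Let $C^\bullet$ be a minimal tilting complex for $Y$, and suppose that its last non-zero term is $C^j$, with $j>0$. By minimality, the identity of $C^j$ gives a non-zero element of $\Ext_G^j(C^j,Y)$. But $C^j\in\T_\ell$ by Lemma~\ref{lem:complex}, so $C^j\otimes Y$ is tilting and this group is zero. Thus $C^\bullet$ has no terms of positive degree. By duality it has none of negative degree.
\end{proof}

\begin{Proposition}\label{prop:iso}
Let $X$ and $X'$ be $G$-modules with the same character. If at each level they are centred at a common point, then $X\cong X'$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:centred}(i) we may cancel all common summands. Suppose that what remains is non-zero. By Lemma~\ref{lem:detect}, the tensor product of either module with the dual of either module is tilting.

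Let $\ell$ be the least level with $(\ch X)(\xi)\ne0$, and let $z$ be the common centre at this level. Then $X\otimes X^*\in\T_e$, by \eqref{eq:ideal} if $e>1$ and trivially otherwise. So $X\mid X\otimes X^*\otimes X\mid T\otimes V_e\otimes X$ for some $T$. It follows that $X\simeq T_1\sh z$, and similarly $X'\simeq T_2\sh z$, where $T_1$ and $T_2$ are non-zero and have no summand in $\T_\ell$. Their characters are congruent modulo $[\ell]$ and their weights lie in $[2-\ell,\ell-2]$. So their characters are equal, and $X\simeq X'$.

By Lemma~\ref{lem:tate}(i), this stable isomorphism and its inverse come from $G$-maps. The composite $X\to X'\to X$ is not nilpotent, because $X$ is not free. By Fitting's lemma, $X$ and $X'$ have a non-zero common summand, a contradiction.
\end{proof}

\section{The lifting criterion --- Proof of Theorem \ref{thm:main}}

\begin{Proposition}\label{prop:reduce}
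The pair $(\lambda,n)$ lifts in characteristic $p$ if and only if $\Delta^\lambda V_n$ is centred at $m(n-i)$ at each level $\ell$ for which $\lambda$ is an $\ell$-core.
\end{Proposition}

\begin{proof}
Write $M=\Delta^\lambda V_n$, $H=\bigotimes_uV_{h(u)}$ and $C=\bigotimes_uV_{n+c(u)}$, and fix a level. The numbers $n+c(u)$ fill an interval containing $n$, whose size is the largest hook length. There are two cases.
\begin{enumerate}
\item[(a)] The interval contains a multiple of $\ell$. Then $C$ is negligible.
\item[(b)] The interval lies strictly between $n-i$ and $n-i+\ell$. Then every factor of $C$ is centred at $n-i$. All hook lengths are less than $\ell$, so $H$ is centred at $0$.
\end{enumerate}
In both cases $C$ is centred at $z=m(n-i)$. By \eqref{eq:HCF} and Proposition~\ref{prop:iso}, the pair lifts if and only if $M\otimes H$ is centred at $z$ at every level.

If $\lambda$ is not an $\ell$-core then $H$ is negligible and there is no condition. Otherwise $H$ is centred and not negligible, and we apply Lemma~\ref{lem:centred}. In case (b), $M\otimes H$ is centred at $z$ if and only if $M$ is. In case (a), $(\ch M)(\xi)=0$, and each of these two statements is equivalent to $M$ being negligible.
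\end{proof}

To remove the levels that are not critical, and to control the dependence on $n$, we study the contribution of the free summand in \eqref{eq:split}.

\begin{Lemma}\label{lem:degree}
Let $P$ be a free $A$-module and suppose that $\ell$ does not divide $t$. If $F$ is a functor of degree $t$, then $F(P)$ is negligible. So is $F(X,P)$, for any $A$-module $X$ and any bifunctor $F$ of degree $t$ in its second variable.
\end{Lemma}

\begin{proof}
For $0<j<\ell$ the module $\Wedge^jV_\ell$ is small and its character vanishes at $\xi$, so it is negligible. If $|\alpha|=t$ then, up to shifts of weight, $\Wedge^\alpha P$ is a sum of tensor products that each have such a factor. The first statement follows for Weyl functors by (F2), then for simple functors by induction on the dominance order, and then for all functors. The second follows because the simple bifunctors are the $L^\mu(X)\otimes L^\nu(P)$.
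\end{proof}

\begin{Definition}
The partition $\lambda$ is \emph{$(\ell,n)$-inert} if $\Delta^\lambda(V_i\oplus P)_t$ is negligible for every $t>0$ and every free $A$-module $P$.
\end{Definition}

This depends only on $n$ modulo $\ell$. \emph{It suffices to check the condition for one $P$ of rank at least $\lfloor m/\ell\rfloor$.} To see this, decompose $\Delta^\lambda(V_i\oplus P)$ by its degree in each rank one summand of $P$. By Lemma~\ref{lem:degree}, a component is negligible unless all these degrees are multiples of $\ell$, and then at most $\lfloor m/\ell\rfloor$ of them are non-zero.

\begin{Proposition}\label{prop:inert}\leavevmode
\begin{enumerate}
\item[(i)] If $\lambda$ is $(\ell,n)$-inert, then $\Delta^\lambda V_n$ is centred at $m(n-i)$, and $\lambda'$ is $(\ell,-n)$-inert.
\item[(ii)] If $\lambda$ is an $\ell$-core, $n\ge m$ and $\Delta^\lambda V_n$ is centred, then $\lambda$ is $(\ell,n)$-inert.
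\end{enumerate}
\end{Proposition}

\begin{proof}
By \eqref{eq:split},
\begin{equation}\label{eq:D}
\Delta^\lambda V_n\cong(\Delta^\lambda V_i)\sh{m(n-i)}\oplus D,
\end{equation}
where $D$ is the part of positive degree in the free summand. In (ii), the denominator of \eqref{eq:HCF} is non-zero at $\xi$, and $[n+c]$ agrees there with $q^{n-i}[i+c]$. So $(\ch D)(\xi)=0$. By Lemma~\ref{lem:centred}, $D$ is negligible, which proves (ii).

For (i), take any exact sequence $0\to V_i\to P_0\to Q\to0$ with $P_0$ free. We claim that $K^j(P,Q)$ is negligible for all $j<m$ and all free $P$. Apply \eqref{eq:schur} to the surjection $P_0\oplus P\to Q$ that is zero on $P$, and take the part of degree $m-j$ in $P$:
\begin{multline*}
0\to\Delta^\lambda(V_i\oplus P)_{m-j}\to K^0(P_0\oplus P,Q)_{m-j}\to\cdots\\
\cdots\to K^{j-1}(P_0\oplus P,Q)_{m-j}\to K^j(P,Q)\to0 .
\end{multline*}
The first term is negligible by hypothesis, so the claim follows by induction on $j$. Now \eqref{eq:schur} for $P_0\to Q$ gives
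\begin{equation}\label{eq:koszul}
V_e\otimes\Delta^\lambda V_i\simeq V_e\otimes\bigl(\Delta^{\lambda'}(Q^*)\bigr)^*[-m].
\end{equation}
Apply this to the sequence \eqref{eq:omega}. The case $i=\ell-1$ of that sequence says that $k\sh\ell[-1]\simeq V_{\ell-1}$, so we obtain
\[
V_e\otimes\Delta^\lambda V_i\simeq V_e\otimes V_{\ell-1}^{\otimes m}\otimes(\Delta^{\lambda'}V_{\ell-i})^*.
\]
By (F2) and Lemma~\ref{lem:small}, both $V_{\ell-1}^{\otimes m}\otimes(\Delta^{\lambda'}V_{\ell-i})^*$ and $(\Delta^\lambda V_i)^*$ have finite left resolutions by small modules. Hence $\Delta^\lambda V_i$ and its dual are acyclic, and $\Delta^\lambda V_i$ is centred at $0$ by Lemma~\ref{lem:complex}. As $D$ is negligible, $\Delta^\lambda V_n$ is centred at $m(n-i)$.

Finally, \eqref{eq:koszul} remains true when a free module is added to both $P_0$ and $Q$. So $V_e\otimes\Delta^{\lambda'}(Q^*\oplus P)\simeq V_e\otimes\Delta^{\lambda'}(Q^*)$ for every free $P$. By the Krull--Schmidt theorem, $\Delta^{\lambda'}(Q^*\oplus P)_t$ is negligible for $t>0$. Taking $Q$ as in \eqref{eq:omega} if $i>0$, and $Q=0$ if $i=0$, shows that $\lambda'$ is $(\ell,-n)$-inert.
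\end{proof}

\begin{Proposition}\label{prop:core}
Let $\lambda$ have $p$-core $\kappa$ and $p$-weight $w$. If $pw<\ell$, or if \eqref{eq:box} holds, then $\lambda$ is $(\ell,n)$-inert.
\end{Proposition}

\begin{proof}
Let $F$ be a tilting functor in the block of $\lambda$, let $P$ be a sum of copies of $V_\ell$, and let $N=\bigoplus_{t>0}F(V_i\oplus P)_t$. By (F2) it suffices to show that $N$ is negligible. By Lemma~\ref{lem:small} it is small, so we need only show that $(\ch N)(\xi)=0$.

Let $\mathbf x$ and $\mathbf y$ be the lists of the numbers $\xi^\mu$, as $\mu$ runs over the weights of $V_i$ and of $P$. Then $(\ch N)(\xi)$ is a linear combination of products $s_\mu(\mathbf x)s_{\nu/\mu}(\mathbf y)$, where $\nu$ is a partition of $m$ with $p$-core $\kappa$ and $\mu\subsetneq\nu$. The $j$th power sum of $\mathbf y$ is zero unless $\ell$ divides $j$. By the Murnaghan--Nakayama rule, $s_{\nu/\mu}(\mathbf y)=0$ unless $\mu$ arises from $\nu$ by removing rim hooks of lengths divisible by $\ell$. If $pw<\ell$ there is no such $\mu$.

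Otherwise \eqref{eq:box} holds. Any such $\mu$ has $p$-core $\kappa$, so its $\ell$-core contains $\kappa$. Each rim hook of length $\ell$ has one box of each content modulo $\ell$. So the number of boxes $u$ of $\mu$ for which $\ell$ divides $i+c(u)$ exceeds the $\ell$-weight of $\mu$. Then $s_\mu(\mathbf x)=0$ by \eqref{eq:HCF}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:period}]
Suppose that $\lambda$ is an $\ell$-core and that $\ell$ is not critical. Then either $\ell=p$ and $w=0$, or $\ell>m$. In both cases $pw<\ell$, so $\lambda$ is $(\ell,n)$-inert for every $n$. By Proposition~\ref{prop:inert}(i), only the critical levels matter in Proposition~\ref{prop:reduce}. The equivalence of (i) and (ii) is now Proposition~\ref{prop:chains}(ii).

Propositions~\ref{prop:reduce} and~\ref{prop:inert} also show:
\begin{equation}\label{eq:star}
\begin{gathered}
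\text{if $\lambda$ is $(\ell,n)$-inert for every critical $\ell$, then $(\lambda,n)$ lifts;}\\
\text{the converse holds if $n\ge m$.}
\end{gathered}
\end{equation}
By Proposition~\ref{prop:chains}(i), condition (iii) says that the summand $D$ in \eqref{eq:D} is negligible for each critical $\ell$. For $n\ge m$ this is equivalent to inertness, which completes the proof of the theorem. The corollary follows from \eqref{eq:star} and Proposition~\ref{prop:inert}(i), since $\lambda$ and $\lambda'$ have the same critical levels and these divide $p^R$.
\end{proof}

\begin{Example}
Let $p=2$, $\lambda=(2,2)$ and $n=3$, so that $4$ is critical and $\Delta^\lambda V_3\cong\Sym_2(V_3^*)$. The module $V_3^*$ has a basis $v$, $v'=\partial_1v$, $v''=\partial_2v$, and $\partial_1v'=0$. The weight zero space of $\Sym_2(V_3^*)$ is spanned by $v'\otimes v'$ and $v\otimes v''+v''\otimes v$, and $\partial_2$ kills both. So $v''\otimes v''$ is a short chain on its own. Its weight $-4$ is outside $[-2,2]$, and so the pair does not lift.
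\end{Example}

\section{Cores and Frobenius twists --- Proofs of Theorems \ref{thm:core} and \ref{thm:inf}}\label{sec:twists}

\begin{Lemma}\label{lem:divided}
If $\ell$ does not divide $j$, then $\Sym_jV_\ell$ is negligible. If $\ell$ divides $j$, then the $A$-module $\Sym_jV_\ell$ is the direct sum of its one-dimensional lowest weight space and a negligible module.
\end{Lemma}

\begin{proof}
The first statement is a case of Lemma~\ref{lem:degree}. If $\ell$ divides $j$, then the Wronskian isomorphism and \eqref{eq:split} give $\Sym_jV_\ell\cong\Wedge^j(V_{\ell-1}\sh j\oplus P)$, where $P$ is spanned by $1,x,\dots,x^{j-1}$. The summand $\Wedge^jP$ is the lowest weight space. The other summands have degree in $P$ strictly between $j-\ell$ and $j$, and so are negligible.
\end{proof}

\begin{Proposition}\label{prop:ext}
Let $F$ be a functor of degree $a\ell>0$. Then $F(P)$ is negligible for all free $P$ if and only if $\Ext^*(F,L^{\ell\nu})=0$ for all partitions $\nu$ of $a$.
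\end{Proposition}

\begin{proof}
It suffices to consider $P=V_\ell\otimes k^s$. Set $z=-a\ell(\ell-1)$ and $\theta(X)=\sHom_{k[\partial_e]}(k\sh z,X)$. Let $R$ be a projective functor of degree $a\ell$. No weight of $R(P)$ is less than $z$, and its $z$-weight space is $R(k^s)$. So $\theta(R(P))$ is naturally a quotient of $R(k^s)$.

The module $\Sym_\alpha P$ is the sum of the modules $\bigotimes_{j,j'}\Sym_{\gamma_{jj'}}V_\ell$, over the matrices $\gamma$ with $s$ columns and row sums $\alpha$. By Lemma~\ref{lem:divided}, such a summand has the single short chain $k\sh z$ if $\ell$ divides all entries of $\gamma$, and has no short chain otherwise. Hence all short chains of $R(P)$ are copies of $k\sh z$.

By Yoneda's lemma, $R(k^s)^*=\Hom(R,\Sym^{a\ell}(-\otimes k^s))$. For $R=\Sym_\alpha$, the subspace $\theta(R(P))^*$ is spanned by the monomials whose exponents are all divisible by $\ell$. Therefore, naturally in $R$,
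\[
\theta(R(P))^*\cong\Hom(R,N_s),\qquad N_s=\Sym^a(-\otimes k^s)^{(r)}\subseteq\Sym^{a\ell}(-\otimes k^s).
\]

Let $R_\bullet$ be a finite projective resolution of $F$. Since $\theta(k\sh z[j])=0$ for $j\ne0$, the module $F(P)$ is stably a sum of modules $k\sh z[j]$ over $k[\partial_e]$, with multiplicities given by the homology of $\theta(R_\bullet(P))$. So $F(P)$ is negligible if and only if $\Ext^*(F,N_s)=0$. The composition factors of $N_s$ have the form $L^{\ell\nu}$. Conversely, twisting an injective resolution of $L^\nu$ gives a finite resolution of $L^{\ell\nu}$ by summands of sums of the $N_s$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Part (i) follows from Proposition~\ref{prop:core} and \eqref{eq:star}.

For (ii), let $\ell$ be critical and divide $pw$, and suppose that \eqref{eq:box} fails. By (F3), the block component belonging to $\kappa$ in the first variable of $\Delta^\lambda(X\oplus Z)_{pw}$ has the form $\Delta^\kappa X\otimes F(Z)$. The module $\Delta^\kappa V_i$ is small, and by \eqref{eq:HCF} it is not negligible. By \eqref{eq:star}, $\Delta^\kappa V_i\otimes F(P)$ is negligible for all free $P$. By Lemma~\ref{lem:centred}, so is $F(P)$. As $\kappa$ is $p$-restricted, (F4), (F6) and Proposition~\ref{prop:ext} give
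\[
\Ext^*(\Delta^\lambda,L^{\kappa+(pw)})\cong\Ext^*(\Delta^\lambda,L^\kappa\otimes L^{(pw)})\cong\Ext^*(F,L^{(pw)})=0 .
\]

Let $N=\lambda_1'$. By hypothesis $\lambda$ lies in the interior of an alcove for $\GL_N$. So (F5) and (E1) give a contradiction once we show that $\lambda\uparrow\kappa+(pw)$. Put $\beta_j=\lambda_j+N-j$ and repeat the following moves, sorting $\beta$ into decreasing order after each. If $\beta_j\ge p$ for some $j\ge2$, subtract $p$ from $\beta_j$ and add it to $\beta_1$. Otherwise, if the remainder $\rho$ of $\beta_1$ modulo $p$ is less than $\beta_2$, replace $(\beta_1,\beta_2)$ by $(\beta_1+\beta_2-\rho,\rho)$. The first move adds $p$ times a positive root, and the second is an upward affine reflection. Both moves, and the sorting, go up in the order $\uparrow$ by \cite[II.6.4]{Jan}. Each move increases $\beta_1$, and the process stops at $\kappa+(pw)$.
\end{proof}

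\begin{proof}[Proof of Theorem \ref{thm:inf}]
If (i) holds then $\lambda$ is $(\ell,n)$-inert, by Propositions~\ref{prop:reduce} and~\ref{prop:inert}(ii). Taking $t=m$ in the definition shows that $\Delta^\lambda P$ is negligible for all free $P$. So (iii) holds by Proposition~\ref{prop:ext}. If (iii) holds, then it also holds with $\ell$ replaced by any higher level $\ell'$. By Proposition~\ref{prop:ext} or Lemma~\ref{lem:degree}, $\lambda$ is $(\ell',0)$-inert for all $\ell'\ge\ell$, and \eqref{eq:star} gives (ii). Clearly (ii) implies (i).

Condition (iii) is vacuous if $\ell$ does not divide $m$. It follows from (F3) if the $p$-core of $\lambda$ is non-empty. Now assume that $\ell$ divides $m$ and that the $p$-core is empty. Then $\ell\ne p$, so $\ell$ is critical.

Suppose that $\lambda$ has at most $p$ rows. Its abacus with $p$ beads has one bead on each runner, so Theorem~\ref{thm:core}(ii) shows that (i) fails. The case of at most $p$ columns follows by Corollary~\ref{cor:period}.

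Suppose that $\lambda=(a^b)$. The hook lengths are $1,\dots,a+b-1$, so $\ell>a$. Write $a=p^sa'$ with $a'$ prime to $p$. Then $\ell'=\ell/p^s$ is a level dividing $b$, and so $\mu=((a')^b)$ has empty $\ell'$-core. By the Murnaghan--Nakayama rule, in which all terms then have the same sign \cite[\S2.7]{JK}, $s_\mu$ has non-zero coefficient in the character of $(L^{(\ell')})^{\otimes a'b/\ell'}$. By (F5), $\Ext^*_{\GL_b}(\det^{a'},L^{\ell'\nu}(k^b))\ne0$ for some $\nu$. Applying (E2) $s$ times gives $\Ext^*_{\GL_b}(\det^a,L^{\ell\nu}(k^b))\ne0$, so (iii) fails.
\end{proof}

\section{Characteristic-free lifts --- Proof of Corollary \ref{cor:free}}

\begin{proof}[Proof of Corollary \ref{cor:free}]
Fix a prime $p$ and let $\ell$ be as in Theorem~\ref{thm:inf}. In (i), either $\ell=p$ and $\lambda$ is a non-empty $p$-core, or $\ell$ does not divide $m$. In (ii), $\ell$ is the least power of $p$ that is at least $a+b$, and if it divides $ab$ then the $p$-core is empty. So (i), (ii) and the first statement of (iii) follow from Theorem~\ref{thm:inf}.

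To prove \eqref{eq:frob}, use \eqref{eq:hook} to rewrite the first product on its right-hand side as $\bigotimes_j\Delta^{(a_j|b_j)}V_n$. By \eqref{eq:HCF}, the character of $\Delta^{(a|b)}V_n$ is the product of $1/[a+b+1]$, a function of $a$ and a function of $b$. So the two sides of \eqref{eq:frob} have equal characters, by Giambelli's formula $s_\lambda=\det(s_{(a_j|b_{j'})})$ and Cauchy's determinant
\[
\det\Bigl(\frac1{[a_j+b_{j'}+1]}\Bigr)=\frac{\prod_{j<j'}[a_j-a_{j'}][b_j-b_{j'}]}{\prod_{j,j'}[a_j+b_{j'}+1]} .
\]
We check the hypothesis of Proposition~\ref{prop:iso} at each level $\ell$.

If $\ell\le m$ then $V_n$ is free. The $p$-core has a box of content $0$, so $\Delta^\lambda V_n$ is negligible by Proposition~\ref{prop:core}. The diagram of $\lambda$ can be emptied by removing rim hooks of lengths $a_j+b_j+1$ in turn, so one of these lengths is prime to $p$. The corresponding factor $\Delta^{(a_j|b_j)}V_n$ is negligible by Lemma~\ref{lem:degree}. Thus both sides are negligible.

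If $\ell>m$ then $\Delta^\mu V_n$ is centred at $|\mu|(n-i)$ whenever $|\mu|\le m$, by Propositions~\ref{prop:core} and~\ref{prop:inert}(i). The remaining factors are centred at $0$. So both sides are centred at $m(n-i)$. This proves (iii).

For (iv), let $\mathcal P(x)=\prod_j(1-x^j)^{-1}$ and $J=\exp(\pi\sqrt{2m/3})$. We use the following classical estimates \cite[Ch.~6]{And}. For fixed $t$, and $m$ divisible by $t$, the coefficient of $x^m$ in $\mathcal P(x^t)^t$ has order $m^{-(t+3)/4}J$. As $y\to0^+$, $\mathcal P(\exp(-y))$ has order $y^{1/2}\exp(\pi^2/(6y))$.

Thus the number of partitions of $m$ has order $m^{-1}J$. The number $N_p$ of those with empty $p$-core is the coefficient of $x^m$ in $\mathcal P(x^p)^p$, so $N_2$ and $N_3$ are $O(m^{-5/4}J)$. The function
\[
y\log\mathcal P(\exp(-y))=\sum_{j\ge1}\frac1{j^2}\,\frac{jy}{\exp(jy)-1}
\]
is decreasing. So for $p\ge5$ and $y=\pi/\sqrt{6m}$ we have, uniformly in $p$,
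\[
N_p\le\exp(my)\,\mathcal P(\exp(-py))^p\le\exp(my)\,\mathcal P(\exp(-5y))^5=O(m^{-5/4}J).
\]
Finally $N_p=0$ unless $p$ divides $m$, and there are at most $\log_2m$ such primes.
\end{proof}

\section{Two-row partitions --- Proof of Theorem \ref{thm:two}}\label{sec:two}

Let $\lambda=(a,b)$ and $c=a-b$. The remainders of $a+1$ and $b$ modulo $f$ are distinct. Call them $\rho_1>\rho_2$, and let $\tau=(W+\rho_1-1,\rho_2)$, a partition of $m$.

\begin{Lemma}\label{lem:block}
We have $\Ext^*(\Delta^\lambda,L^\tau)\ne0$. If $\Ext^*(\Delta^\lambda,L^\mu)\ne0$, then $\mu$ has at most two rows and $\rho_2\le\mu_2\le b$.
\end{Lemma}

\begin{proof}
By (F5) we may assume that $\mu$ dominates $\lambda$, and compute over $G$. The block of $L(c)$ consists of the $L(c')$ with $c'+1\equiv\pm(c+1)\pmod{2f}$, by \cite[II.7.2]{Jan}. For $c'=\mu_1-\mu_2$ this says that $\mu_2$ is congruent to $\rho_1$ or $\rho_2$ modulo $f$. This proves the second statement.

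Write $f=p^{s+1}$. The functor $X\mapsto V_{p^s}\otimes X^{(s)}$ is an equivalence from a block of weights in the interiors of alcoves onto this block, and it preserves simple and Weyl modules \cite[II.3.19, II.10.5]{Jan}. On the former block $\uparrow$ is the usual order on integers, so the first statement follows from (E1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The hook lengths in the second row are $1,\dots,b$. Those in the first row are $1,\dots,a+1$ with $c+1$ omitted. So if $\lambda$ is an $\ell$-core then $b<\ell$, and either $\ell=c+1$ or $\ell>a+1$. In the first case $f=p\ell>a+1$, so $\tau=\lambda$ and $\tau_1-\tau_2<\ell$. In the second case $f$ divides $\ell$. Since $W\le\tau_1-\tau_2<W+f$, we then have $\tau_1-\tau_2<\ell$ if and only if $W<\ell$.

\smallskip\noindent\emph{Sufficiency.}
Suppose that no level satisfies $a+1<\ell\le W$, and let $\ell$ be critical. By Lemma~\ref{lem:block} and the previous paragraph, a minimal projective resolution of $\Delta^\lambda$ involves only projective covers of $L^\mu$ with $\mu$ $\ell$-restricted. By (F4), such an $L^\mu$ has a weight $\alpha$ with all entries less than $\ell$, and so its cover is a summand of $\Sym_\alpha$. For $t>0$, each summand in the natural decomposition of $\Sym_\alpha(V_i\oplus P)_t$ has a tensor factor $\Sym_jP$ with $0<j<\ell$. It is therefore negligible. So $\lambda$ is $(\ell,n)$-inert for every $n$, and \eqref{eq:star} applies.

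\smallskip\noindent\emph{Necessity.}
Suppose that $a+1<\ell\le W$. Then $\lambda$ is an $\ell$-core, and $m'=m-\ell$ satisfies $0\le m'<\ell$. We show that $M=\Delta^\lambda(E\oplus V_\ell)_\ell$ is not negligible. By Propositions~\ref{prop:reduce} and~\ref{prop:inert}(ii), there is then no lift for $n\ge m$ with $n\equiv2\pmod\ell$.

\smallskip\noindent\emph{Step 1: a complex with small weights.}
For a functor $R$ of degree $m$, let $\overline R(X)\otimes Z^{(r)}$ be the largest quotient of $R(X\oplus Z)_\ell$ that, as a functor of $Z$, is a sum of copies of $L^{(\ell)}$. By (F6), $\Hom(\overline R,N)=\Hom(R,N\otimes L^{(\ell)})$, so $\overline R$ is projective if $R$ is. Let $R_\bullet$ be a finite projective resolution of $\Delta^\lambda$, and put $Y_\bullet=\overline R_\bullet$.

The algebra $A$ acts trivially on $V_\ell^{(r)}$. Projecting onto its lowest weight space gives a natural surjection of $A$-modules
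\[
R(E\oplus V_\ell)_\ell\to\overline R(E)\sh{-\ell(\ell-1)}.
\]
For $R=\Sym_\alpha$ the source is $\bigoplus_{|\gamma|=\ell}\Sym_{\alpha-\gamma}E\otimes\Sym_\gamma V_\ell$. If $\gamma$ has one non-zero entry, the map projects $\Sym_\ell V_\ell$ onto its lowest weight space. It kills the other summands. By Lemma~\ref{lem:divided}, its kernel is negligible whenever $R$ is projective. So, in the stable category of $k[\partial_e]$ and up to a shift of weights, $M$ is isomorphic to the complex $Y_\bullet(E)$.

\smallskip\noindent\emph{Step 2: passing to homology.}
The homology modules of $Y_\bullet(E)$ have weights of absolute value less than $\ell$. If $X$ and $X'$ are two such modules and $j\ge2$, then $\sHom_{k[\partial_e]}(X,X'[j])=0$. Indeed $X'[2]$ is $X'\sh{2\ell}$, so the short chains of $X'[j]$ have all their weights above $\ell$. Hence $Y_\bullet(E)$ is stably the sum of its shifted homology modules.

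If $M$ were negligible, then each homology module would be negligible, and its character would vanish at $\xi$. By Steinberg's tensor product theorem, $(\ch L(j))(\xi)$ is non-negative for $j<\ell$ and positive for $j<\ell-e$. So it suffices to find a composition factor $L(j)$ of the homology with $j<\ell-e$.

\smallskip\noindent\emph{Step 3: finding the composition factor.}
By (F4), for each partition $\mu$ of $m'$ the complex $\Hom(Y_\bullet,L^\mu)$ computes $\Ext^*(\Delta^\lambda,L^{\mu+(\ell)})$. The partition $\tau$ has the form $\mu+(\ell)$, so $Y_\bullet$ is not exact. Let $t$ be least with $H_t(Y_\bullet)\ne0$. Then
\begin{equation}\label{eq:bottom}
\Hom(H_t(Y_\bullet),L^\mu)\cong\Ext^t(\Delta^\lambda,L^{\mu+(\ell)}),
\end{equation}
and $t\ge1$ because $c<\ell$. By Lemma~\ref{lem:block}, each simple quotient $L^\mu$ of $H_t(Y_\bullet)$ has at most two rows, and so gives a composition factor $L(\mu_1-\mu_2)$ of $H_t(Y_\bullet(E))$. This finishes the proof if $m'<\ell-e$.

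Assume that $m'\ge\ell-e$, and put $h=\ell-c-1$. We claim that $V_h$ has a simple quotient $L(j)$ with $j<\ell-e$. This is clear if $h\le\ell-e$. Otherwise $h=(p-1)e+s$ with $0<s<e$. The multiplication map $V_s\otimes V_p^{(r-1)}\to V_h$ is not surjective, since $ps<h$, and its image contains the $s$ highest weight spaces. So its cokernel is non-zero with weights less than $\ell-e$, which proves the claim.

Inducing the sequence $0\to k\sh{c-\ell}\to E^{(r)}\sh c\to k\sh{c+\ell}\to0$ from $B$ to $G$ and using Serre duality gives
\[
0\to V_{c+1}\otimes E^{(r)}\to V_{c+\ell+1}\to V_h^*\to0 .
\]
The module $L(j)$ embeds in $V_h^*$ but not in $V_{c+\ell+1}$, whose socle is $L(c+\ell)$. Therefore
\[
\Ext^1_G(V_{c+1}^*,L(j+\ell))\cong\Ext^1_G(L(j),V_{c+1}\otimes E^{(r)})\ne0 .
\]
Since $j\le m'$ and $j\equiv m'\pmod 2$, we can write $j=\mu_1-\mu_2$ for a partition $\mu$ of $m'$ with at most two rows. By (F5), $\Ext^1(\Delta^\lambda,L^{\mu+(\ell)})\ne0$. So $t=1$, and by \eqref{eq:bottom} the module $L(j)$ is a quotient of $H_1(Y_\bullet(E))$.
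\end{proof}

\end{document}
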